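\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\p}{\partial}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\vr}{\vec r}
\newcommand{\vm}{\vec\mu}
\newcommand{\ep}{\epsilon}
\newcommand{\CE}{\mathcal E}
\newcommand{\CP}{\mathcal P}
\newcommand{\CF}{\mathcal F}
\newcommand{\CG}{\mathcal G}
\newcommand{\CD}{\mathcal D}
\newcommand{\CU}{\mathcal U}
\newcommand{\CQ}{\mathcal Q}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\diam}{\operatorname{diam}}

\begin{document}

\title[The range of sizes of steady vortex patches]{The range of sizes of steady vortex patches near point vortex equilibria on 2-d domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

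\begin{abstract}
Long, Wang and Zeng constructed steady vortex patches
\[
\omega=\sum_{j=1}^N\frac{\mu_j}{\pi r_j^2}\chi_{\Omega_j},\qquad |\Omega_j|=\pi r_j^2,
\]
near every non-degenerate point vortex equilibrium in a bounded domain, for radii below an unspecified bound depending on the circulations $\mu_j$. We find the sharp form of this bound, uniformly as circulations tend to zero. If $|S_j|$ is the strain at the $j$-th vortex, small patches exist as long as $\pi r_j^2|S_j|/|\mu_j|\le\kappa-O(|\vr|^2)$, where $\kappa=0.1501\ldots$ is the Moore--Saffman constant. Just below the threshold we count the solutions exactly, with no assumption on the shape of the nearly critical patches. For one such patch there is an exact maximal radius, at which two solutions merge. For fixed circulations the solution is unique among all patches bounded by Jordan curves in a fixed neighborhood of the equilibrium. Finally we continue the solutions globally in the radii. The branch can end only by forming a stagnation point on a patch boundary, filling the domain, or returning to zero area elsewhere.
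\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^2\simeq\C$ be a bounded domain with smooth boundary. We study the Euler equation in $\Omega$, with impermeable walls and with fixed circulations around the holes of $\Omega$. In terms of the vorticity it reads
\begin{equation}\label{E:Euler}
\p_t\omega+\nabla\cdot(\omega u)=0,\qquad u=i\nabla\Psi,\qquad \Psi(x)=\Psi_0(x)+\int_\Omega G(x,y)\omega(y)\,dy .
\end{equation}
Here $\Psi_0$ is harmonic and determined by those circulations, and
\[
G(x,y)=\frac1{2\pi}\log|x-y|+g(x,y),
\]
where $g$ is symmetric, real analytic, and harmonic in each variable. The stream function $\Psi$ is constant on each component of $\p\Omega$. See \cite[Section 2.1]{LWZ}, where $G=-\mathbf G_0$.

Given $\vm\in(\R\setminus\{0\})^N$ and $\vr\in(\R^+)^N$, a \emph{steady patch} is a time-independent weak solution of \eqref{E:Euler} of the form
\begin{equation}\label{E:patch}
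\omega=\sum_{j=1}^N\frac{\mu_j}{\pi r_j^2}\chi_{\Omega_j},\qquad |\Omega_j|=\pi r_j^2,
\end{equation}
where the $\Omega_j$ are Jordan domains with disjoint closures in $\Omega$. No regularity of $\p\Omega_j$ is assumed.

For point vortices at $X=(x_1,\dots,x_N)$ set
\[
h_j^X(x)=\Psi_0(x)+\mu_jg(x,x_j)+\sum_{l\ne j}\mu_lG(x,x_l),\qquad V_j(X)=\nabla h_j^X(x_j).
\]
The Kirchhoff--Routh function $H$ satisfies $\nabla_{x_j}H=-\mu_jV_j$. Its non-degenerate critical points are therefore the non-degenerate zeros of $V=(V_1,\dots,V_N)$. Near such a point $X_*=(x_1^*,\dots,x_N^*)$, Long, Wang and Zeng \cite[Theorem 1.1]{LWZ} obtained a steady patch for all $|\vr|<\ep_0(\vm,X_*)$, and showed that it is locally unique among nearly circular patches. We ask how large the radii can be, how far the uniqueness extends, and what becomes of the solution when $\vr$ is no longer small.

Unlike $H$, the field $V$ does not degenerate when some $\mu_j$ vanish. For $L>0$ let $\CE_L$ be the compact set of pairs $(\vm,X_*)\in\R^N\times\Omega^N$, zero circulations allowed, such that
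\begin{equation}\label{E:EL}
V(X_*)=0,\quad |DV(X_*)^{-1}|\le L,\quad |\vm|\le L,\quad \operatorname{dist}(x_j^*,\p\Omega),\ |x_j^*-x_l^*|\ge L^{-1}\ \ (j\ne l).
\end{equation}
Every non-degenerate critical point of $H$ belongs to some $\CE_L$. Define the complex strain $S_j$, the inverse vorticity $\lambda_j$ and their dimensionless product $\gamma_j$ by
\begin{equation}\label{E:gamma}
D^2h_j^{X_*}(x_j^*)[z,z]=\re(\bar S_jz^2),\qquad \lambda_j=\frac{\pi r_j^2}{\mu_j},\qquad \gamma_j=|\lambda_jS_j| .
\end{equation}
For $q\in\C$ with $|q|<1$ and for $t\in[0,1]$ put
\[
A_qz=\frac{z+q\bar z}{\sqrt{1-|q|^2}},\qquad \Sigma(q)=\frac q2\,\frac{1-|q|^2}{1+|q|^2},\qquad m(t)=\frac t2\,\frac{1-t^2}{1+t^2}.
\]
The maximum of $m$ is attained at $q_*=\sqrt{\sqrt5-2}$ and equals
\[
\kappa=\frac12\Big(\frac{\sqrt5-1}2\Big)^{5/2}=0.15014\ldots
\]

Our first theorem gives the range of admissible radii.

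\begin{theorem}\label{T:range}
For every $L$ there are $\ep_0,C_0>0$ such that the following hold for all $(\vm,X_*)\in\CE_L$ with $\mu_1,\dots,\mu_N\neq0$.
\begin{enumerate}
\item If $|\vr|<\ep_0$ and $\gamma_j\le\kappa-C_0|\vr|^2$ for all $j$, there is a steady patch with $C^\infty$ boundaries
\[
\p\Omega_j=\big\{x_j+r_jA_{q_j}\big((1+f_j(\theta))e^{i\theta}\big)\big\},\qquad |q_j|<q_*,
\]
where
\[
|x_j-x_j^*|\le C_0|\vr|^2,\quad |\Sigma(q_j)+\lambda_jS_j|\le C_0|\lambda_j||\vr|^2,\quad |f_j|_{C^{1,1/2}}\le C_0|\lambda_j|r_j .
\]
\item If $0<\delta<\ep_0$ and $\gamma_j>\kappa+C_0\delta$ for some $j$, there is no steady patch with $\Omega_l\subset B_\delta(x_l^*)$ for all $l$.
\end{enumerate}
\end{theorem}

\begin{remark}
For fixed $\vm$ we have $\gamma_j=O(r_j^2)$, and part (1) gives the solutions of \cite{LWZ}, with $q_j=O(r_j^2)$ and $f_j=O(r_j^3)$. The threshold $\kappa$ is reached within the range $|\vr|<\ep_0$ when a circulation is small; see Subsection \ref{SS:PV} for examples. The patch is then far from circular: its axis ratio approaches $(1+q_*)/(1-q_*)\approx2.89$.
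\end{remark}

The next theorem counts the solutions and locates the threshold exactly. Let $T(D)$ be the torsional rigidity of $D$, and put
\[
\tau(D)=\frac{8\pi T(D)}{|D|^2}\in(0,1],\qquad e(D)=\sqrt{\frac{1-\tau(D)}{1+\tau(D)}} .
\]
The eccentricity $e$ is scale invariant, and $e(A_qB_1)=|q|$. We write $m^{-1}$ for the inverse of $m|_{[0,q_*]}$.

\begin{theorem}\label{T:count}
For every $L$ there are $\delta,\ep_1,\ep_2,C_1>0$ with the following property. Let $(\vm,X_*)\in\CE_L$ with $\mu_1,\dots,\mu_N\ne0$, and let $J=\{j\mid\gamma_j\ge\kappa-\delta\}$. Let $\CP$ be the set of steady patches such that
\[
\Omega_j\subset B_\delta(x_j^*)\ \text{ for all } j,\qquad e(\Omega_j)\le m^{-1}(\gamma_j)+\delta\ \text{ for } j\notin J .
\]
\begin{enumerate}
\item Let $|\vr|<\ep_1$. If $\gamma_j\le\kappa-C_1|\vr|^2$ for all $j$, then $\CP$ has exactly $2^{|J|}$ elements. If $\gamma_j>\kappa+C_1|\vr|^2$ for some $j$, then $\CP$ is empty.
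\item Fix $r_2,\dots,r_N$ with $\gamma_2,\dots,\gamma_N<\kappa-\delta$, and assume $\eta:=|\mu_1|+r_2^2+\dots+r_N^2<\ep_2$. There is $r_c>0$, with
\[
\Big|\frac{\pi r_c^2|S_1|}{|\mu_1|}-\kappa\Big|\le C_1\eta,
\]
such that $\CP\ne\emptyset$ if and only if $r_1\le r_c$. The set $\CP$ has exactly one element if $r_1=r_c$, and exactly two if $r_1<r_c$ and $\gamma_1\ge\kappa-\delta$.
\end{enumerate}
\end{theorem}

The condition on $e(\Omega_j)$ holds automatically for patches of small diameter. This removes the assumption on the shape from the uniqueness statement in \cite{LWZ}.

\begin{corollary}\label{C:unique}
For every $L$ there is $\delta'>0$ such that, for $(\vm,X_*)\in\CE_L$ and any $\vr$, a steady patch with $\Omega_j\subset B_{\delta'}(x_j^*)$ and $\diam\Omega_j\le\delta'|\mu_j|^{1/2}$ for all $j$ is the one given by Theorem \ref{T:range}(1). In particular, for fixed $\vm$ that patch is the only steady patch in a neighborhood of $X_*$ independent of $\vr$.
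\end{corollary}

The scale $|\mu_j|^{1/2}$ is optimal, since both solutions in Theorem \ref{T:count}(2) have $\diam\Omega_1\le C|\mu_1|^{1/2}$.

Our last theorem needs no smallness of the radii or the circulations.

\begin{theorem}\label{T:global}
Fix $\vm\in(\R\setminus\{0\})^N$, a non-degenerate critical point $X_*$ of $H$, and $\vr_0\in(\R^+)^N$. The patches of Theorem \ref{T:range}(1) with $\vr=t\vr_0$ and $t$ small lie on a continuous path $\omega(s)$, $0<s<\infty$, of steady patches with $C^\infty$ boundaries and radii $t(s)\vr_0$. Along some sequence $s_n\to\infty$ one of the following occurs.
\begin{enumerate}
\item[(a)] $\inf_n t(s_n)>0$, and the minimum of $|u|$ over $\bigcup_j\p\Omega_j$ tends to $0$.
\item[(b)] $N=1$, $\Omega$ is simply connected, and $|\Omega\setminus\Omega_1|\to0$.
\item[(c)] $t(s_n)\to0$, and for some $j$ and $\rho>0$ we have $\Omega_j\not\subset B_\rho(x_j^*)$ for all $n$.
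\end{enumerate}
\end{theorem}

Thus, as long as the radii stay away from zero, a collision between patches or a loss of boundary regularity can occur only together with (a) or (b). Case (b) occurs for the centered patch in a disk. We do not decide between the alternatives in general. We also do not classify the patches that violate the condition on $e(\Omega_j)$ in Theorem \ref{T:count}, and we do not study stability.

Concentrated steady patches go back to Turkington \cite{Tu} and Wan \cite{Wan}. Cao, Peng and Yan \cite{CPY} constructed them near isolated critical points of nonzero degree, and Hassainia and Wheeler \cite{HW} treated general relative equilibria in the plane. As in \cite{LWZ}, the circulations are fixed in these works and the patches are asymptotically circular. Patches of small circulation in a given irrotational flow were obtained variationally in \cite{CWZ}. The closest earlier result to Corollary \ref{C:unique} is due to Cao, Guo, Peng and Yan \cite{CGPY}. In simply connected domains they showed that shrinking patches of a common positive vorticity become circular, and they proved local uniqueness for $N=1$. For single patches of arbitrary area that maximize the energy, see the recent paper \cite{CWW26}.

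The constant $\kappa$, the two families of steady ellipses in a uniform strain, and their dispersion relation were found by Moore and Saffman \cite{MS}. Non-elliptical steady patches in a strain have been computed numerically \cite{FL}, so their formula does not by itself give a bound for all patches. To control arbitrary shapes we use the torsion function, following an idea of G\'omez-Serrano, Park, Shi and Yao \cite{GPSY}, and combine it with an affine change of variables. Global branches of rotating patches and of vortex pairs in the plane were constructed in \cite{HMW,GH}. Theorem \ref{T:global} uses the same general method, in the form given in \cite{CWW18}.

Section \ref{S:Pre} contains preliminary material. In Section \ref{S:VP} we reduce the problem to an equation for $N$ ellipses and prove Theorem \ref{T:range}(1). Section \ref{S:count} contains the a priori estimates and the proofs of Theorem \ref{T:range}(2), Theorem \ref{T:count} and Corollary \ref{C:unique}. Theorem \ref{T:global} is proved in Section \ref{S:global}.

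\vspace{.08in}
\noindent{\bf Notations.}
\begin{itemize}
\item The constants $C,c>0$ depend only on $\Omega$, $\Psi_0$, $N$ and $L$, except in Section \ref{S:global}.
\item Vectors are identified with complex numbers, and $z\cdot w=\re(\bar zw)$.
\item $\Phi_D(z)=\frac1{2\pi}\int_D\log|z-w|\,dw$, and $\langle k\rangle_D$ is the average of $k$ over $D$.
\item $C_0^{0,1/2}$ is the space of real $C^{0,1/2}(S^1)$ functions with zero mean.
\end{itemize}

\section{Preliminaries: Stream functions, point vortex equilibria, elliptical patches, and parametrization of domains}\label{S:Pre}

\subsection{Stream functions}

For bounded $\omega$, the function $\Psi$ belongs to $C^{1,\beta}(\overline\Omega)$ for all $\beta<1$. If $D$ is bounded by a positively oriented regular curve $\Gamma$, the divergence theorem gives
\begin{equation}\label{E:layer}
\nabla\Phi_D(\Gamma(\theta))=\frac i{2\pi}\int_0^{2\pi}\log|\Gamma(\theta)-\Gamma(\theta')|\,\Gamma'(\theta')\,d\theta' .
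\end{equation}

\begin{lemma}\label{L:steady}
The vorticity \eqref{E:patch} is steady if and only if $\Psi$ is constant on each $\p\Omega_j$. If in addition $\p\Omega_j$ is of class $C^{1,1/2}$, then $\nabla\Psi\ne0$ on $\p\Omega_j$ and $\p\Omega_j$ is $C^\infty$.
\end{lemma}

\begin{proof}
Steadiness means that, for each $j$, $\chi_{\Omega_j}\nabla\Psi=\nabla B$ for a Lipschitz function $B$ on $\R^2$. Then $B$ is constant outside $\overline{\Omega_j}$ and $B-\Psi$ is constant in $\Omega_j$. By continuity $\Psi$ is constant on the common boundary. Conversely, if $\Psi=c_j$ on $\p\Omega_j$, take $B=(\Psi-c_j)\chi_{\Omega_j}$.

The function $(c_j-\Psi)/\mu_j$ is positive and superharmonic in $\Omega_j$. Hopf's lemma, valid in $C^{1,1/2}$ domains, gives $\nabla\Psi\neq0$ on $\p\Omega_j$. Suppose the boundary is $C^{k,1/2}$. The single layer potential \eqref{E:layer} has a $C^{k-1,1/2}$ density, so its trace is $C^{k,1/2}$ by the Schauder estimates. The unit tangent $\pm i\nabla\Psi/|\nabla\Psi|$ is then $C^{k,1/2}$, and the boundary is $C^{k+1,1/2}$.
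\end{proof}

\begin{lemma}\label{L:analytic}
The map $\Gamma\mapsto(\nabla\Phi_D)\circ\Gamma\in C^{0,1/2}$ is real analytic on the open set of positively oriented regular embeddings in $C^{1,1/2}(S^1,\C)$.
\end{lemma}

\begin{proof}
The difference quotient $Q_\Gamma=(\Gamma(\theta)-\Gamma(\theta'))/(e^{i\theta}-e^{i\theta'})$ is a bounded linear function of $\Gamma$ with values in the Banach algebra $C^{0,1/2}(S^1\times S^1)$. It has no zeros, so $\log|Q_\Gamma|^2$ is analytic in $\Gamma$. The remaining part of \eqref{E:layer} is the convolution of $\Gamma'$ with a fixed integrable kernel.
\end{proof}

The other parts of $\Psi$ are integrals over $D$ of real analytic kernels $k$ that are harmonic in the integration variable $w$. Green's identity
\[
\int_Dk=\frac14\oint_{\p D}\big(k\,\p_n|w|^2-|w|^2\p_nk\big)
\]
shows that they also depend analytically on $\Gamma$. We shall use Hadamard's formula for the variation of $\Phi_D\circ\Gamma$ in a direction $\dot\Gamma$. It is
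\begin{equation}\label{E:Had}
\nabla\Phi_D(\Gamma)\cdot\dot\Gamma+\frac1{2\pi}\int_0^{2\pi}\log|\Gamma(\theta)-\Gamma(\theta')|\,v(\theta')\,d\theta',\qquad v=\dot\Gamma\cdot(-i\Gamma').
\end{equation}
We call $v$ the normal variation.

Write $\Omega_j=x_j+r_jD_j$, where $x_j$ is the centroid, and set
\begin{equation}\label{E:hj}
h_j(x)=\Psi_0(x)+\mu_j\langle g(x,x_j+r_j\,\cdot)\rangle_{D_j}+\sum_{l\ne j}\mu_l\langle G(x,x_l+r_l\,\cdot)\rangle_{D_l}.
\end{equation}
This function is harmonic near $\overline{\Omega_j}$, and
\begin{equation}\label{E:scale}
\frac\pi{\mu_j}\Psi(x_j+r_jz)=\Phi_{D_j}(z)+\lambda_jr_j^{-2}h_j(x_j+r_jz)+\text{const}.
\end{equation}

\subsection{Point vortex equilibria}\label{SS:PV}

Apply $DV(X_*)$ to a unit vector that moves only $x_j$. The result has norm at most $|S_j|+C|\mu_j|$. Hence on $\CE_L$
\begin{equation}\label{E:lambda}
|S_j|+C|\mu_j|\ge L^{-1},\qquad\text{and so}\qquad |\lambda_j|\le L\gamma_j+Cr_j^2 .
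\end{equation}
In particular $|\lambda_j|\le2L$ if $\gamma_j\le1$ and $r_j$ is small.

To obtain equilibria with small circulations, start from a non-degenerate equilibrium and add a vortex of zero circulation at a non-degenerate stagnation point of its flow. The new matrix $DV$ is block triangular and invertible. By the Implicit Function Theorem the configuration persists, within one $\CE_L$, for all small values of the added circulation.

For a concrete case with $N=1$, let $\Omega$ have two holes, and let $\Psi_0$ equal $1$ on their boundaries and $0$ on the outer boundary. Then $\nabla\Psi_0$ is transversal to $\p\Omega$, so the indices of its zeros sum to $-1$. As $\Psi_0$ is harmonic, there is exactly one zero and it is non-degenerate.

\subsection{Elliptical patches}

The maps $A_q$ are exactly the positive symmetric matrices of determinant one. Let $E_q=A_qB_1$ and $\tau_q=(1-|q|^2)/(1+|q|^2)$. Inside $E_q$ we have the classical formula $\Phi_{E_q}=\frac14(|z|^2-\re(\bar qz^2))+\text{const}$. Therefore
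\begin{equation}\label{E:ellipse}
\Phi_{E_q}(z)-\frac12\re\big(\overline{\Sigma(q)}z^2\big)=\frac{\tau_q}4|A_q^{-1}z|^2+\text{const}\qquad\text{in } E_q .
\end{equation}
These are the steady ellipses of \cite{MS}. The same formula shows that $\tau(E_q)=\tau_q$.

We have
\[
m'(t)=\frac{1-4t^2-t^4}{2(1+t^2)^2}\le\frac12,\qquad m''(t)=\frac{2t(t^2-3)}{(1+t^2)^3},
\]
and
\begin{equation}\label{E:numbers}
\tfrac25<q_*<\tfrac47<\tfrac35,\qquad m(\tfrac25),\ m(\tfrac47),\ m(\tfrac35)<0.146 .
\end{equation}
Let $\Sigma_-^{-1}$ and $\Sigma_+^{-1}$ be the inverses of $\Sigma$ on $\{|q|\le q_*\}$ and on $\{q_*\le|q|\le\frac35\}$. The singular values of $D\Sigma(q)$ are $|m'(|q|)|$ and $m(|q|)/|q|$. On $[0,\frac35]$ we have $|m'(t)|\ge c|t-q_*|$ and $\kappa-m(t)\le C(t-q_*)^2$. It follows that
\begin{equation}\label{E:inverse}
|D\Sigma_\pm^{-1}(\sigma)|\le C(\kappa-|\sigma|)^{-1/2}.
\end{equation}

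\subsection{Parametrization of domains}

Let $D(q,f)$ be the domain bounded by
\[
\Gamma(\theta)=A_q\big((1+f(\theta))e^{i\theta}\big).
\]
We impose the normalization
\[
M(f):=\Big(\int_0^{2\pi}(1+f)^2d\theta-2\pi,\ \int_0^{2\pi}(1+f)^3e^{i\theta}d\theta,\ \int_0^{2\pi}(1+f)^4e^{2i\theta}d\theta\Big)=0 .
\]
It says that $D=D(q,f)$ has area $\pi$ and centroid $0$, and that its matrix of second moments is a multiple of $A_q^2$. Thus $\Omega_j=x_j+r_jD(q_j,f_j)$ determines $(x_j,q_j,f_j)$ uniquely. We call these its \emph{coordinates}.

For $|q|\le\frac35$ and small $f$, the domain $D(q,f)$ lies between the ellipses $(1\pm|f|_{C^0})E_q$. Monotonicity and scaling of $T$ then give
\begin{equation}\label{E:ecc}
\big|e(D(q,f))^2-|q|^2\big|\le C|f|_{C^0}.
\end{equation}

\begin{lemma}\label{L:linear}
For $|q|\le\frac35$, the map
\[
\CF^0_q(f,a,b)=\Big(\p_\theta\big[\big(\Phi_{D(q,f)}+\re(\bar az+\tfrac12\bar bz^2)\big)\circ\Gamma\big],\ M(f)\Big)
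\]
from $C^{1,1/2}\times\C^2$ to $C_0^{0,1/2}\times\R\times\C^2$ vanishes at $(0,0,-\Sigma(q))$, and its derivative there is an isomorphism.
\end{lemma}

\begin{proof}
The first claim is \eqref{E:ellipse}. By \eqref{E:Had} and \eqref{E:ellipse}, the variation with respect to $f$ of the expression in square brackets is
\[
L_qf=\frac{\tau_q}2f+\frac1{2\pi}\int_0^{2\pi}\Big(\log|e^{i\theta}-e^{i\theta'}|+\log\frac{|1-qe^{-i(\theta+\theta')}|}{\sqrt{1-|q|^2}}\Big)f(\theta')\,d\theta' .
\]
The $\theta$-derivative of the integral is a multiple of the Hilbert transform plus a smoothing operator. It is compact from $C^{1,1/2}$ to $C^{0,1/2}$. Since $f\mapsto(f',\int f)$ is an isomorphism, the derivative of $\CF_q^0$ is Fredholm of index zero.

Expanding the logarithms gives, for the Fourier coefficients with $n\ge1$,
\[
\widehat{L_qf}(n)=\frac1{2n}\Big((n\tau_q-1)\hat f(n)-\bar q^{\,n}\overline{\hat f(n)}\Big).
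\]
Let $(f,a,b)$ be in the kernel. The linearization of $M$ gives $\hat f(0)=\hat f(1)=\hat f(2)=0$. The terms with $a$ and $b$ contain only frequencies $|n|\le2$. For $n\ge3$ we have $n\tau_q-1\ge\frac7{17}>(\frac35)^3\geq|q|^n$, so $\hat f(n)=0$. Frequencies $1$ and $2$ now give $\bar a+\bar qa=0$ and $\bar b+\bar q^2b=0$. Hence $a=b=0$.
\end{proof}

\section{Steady vortex patches up to the critical size}\label{S:VP}

The linearized problem is not invertible at the critical ellipse. We therefore treat the $q_j$ as parameters and compensate by adding an artificial strain $b_j$. We also treat $\lambda_j$ and $r_j$ as independent parameters of either sign. This keeps the equations regular when $\mu_j=0$.

Let $\CQ=\{q\in\C^N\mid|q_j|\le\frac35\ \forall j\}$. The parameters are $(\vm,X_*)\in\CE_L$, $q\in\CQ$, $\lambda\in[-2L,2L]^N$, and $\vr\in\R^N$ near $0$. The unknown is $U=\big(X,(f_j,a_j,b_j)_{j=1}^N\big)$. Let $D_j=D(q_j,f_j)$, with boundary $\Gamma_j$, define $h_j$ by \eqref{E:hj}, and set
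\[
\psi_j(z)=\Phi_{D_j}(z)+\lambda_j\int_0^1(1-t)D^2h_j(x_j+tr_jz)[z,z]\,dt+\re\big(\bar a_jz+\tfrac12\bar b_jz^2\big).
\]
We consider the system
\begin{equation}\label{E:system}
\langle\nabla h_j(x_j+r_j\,\cdot)\rangle_{D_j}=0,\qquad \p_\theta(\psi_j\circ\Gamma_j)=0,\qquad M(f_j)=0,\qquad j=1,\dots,N,
\end{equation}
and write it as $\CF=0$. By Lemma \ref{L:analytic} and the observation following it, $\CF$ is real analytic with values in $\R^{2N}\times(C_0^{0,1/2}\times\R\times\C^2)^N$.

\begin{lemma}\label{L:IFT}
There are $\ep_0,\rho_0>0$ such that, for $|\vr|<\ep_0$, system \eqref{E:system} has exactly one solution within distance $\rho_0$ of
\[
U_0=\big(X_*,(0,0,-\Sigma(q_j)-\lambda_jS_j)_{j=1}^N\big).
\]
It is smooth in $(q,\lambda,\vr)$ and satisfies
\[
|X-X_*|\le C|\vr|^2,\qquad |f_j|_{C^{1,1/2}}\le C|\lambda_jr_j|,\qquad b_j=-\Sigma(q_j)-\lambda_j(S_j+R_j).
\]
The function $R_j$ and its derivatives of order at most two in $(q,\lambda)$ are $O(|\vr|^2)$, and $\p_{\vr}R_j=O(|\vr|)$.
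\end{lemma}

\begin{proof}
At $\vr=0$ we have $h_j=h_j^X$, independently of the shapes. The first equations in \eqref{E:system} then read $V(X)=0$. The others read $\CF^0_{q_j}(f_j,a_j,b_j+\lambda_j\tilde S_j)=0$, where $\tilde S_j$ is the complex strain of $h_j$ at $x_j$. So $U_0$ is a solution. The derivative $\CD_U\CF$ at $U_0$ is block triangular, and it is invertible by \eqref{E:EL} and Lemma \ref{L:linear}. The parameters range over a compact set. The Implicit Function Theorem therefore gives a locally unique smooth solution, with uniform bounds on its derivatives of each order.

For each $l$ the system is invariant under
\[
(r_l,f_l,a_l)\mapsto(-r_l,\ f_l(\cdot+\pi),\ -a_l),
\]
which replaces $D_l$ by $-D_l$ and leaves $\Omega_l$ unchanged. By uniqueness, $X$ and all the $b_j$ are even in each $r_l$. In particular $X-X_*=O(|\vr|^2)$.

If $\lambda_j=0$ or $r_j=0$, the $j$-th shape equations again take the form
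\[
\CF^0_{q_j}(f_j,a_j,b_j+\lambda_j\tilde S_j)=0 .
\]
The argument of $\CF^0_{q_j}$ is $O(|\vr|)$-close to $(0,0,-\Sigma(q_j))$. By Lemma \ref{L:linear} this zero is isolated, uniformly in $q_j$, so the two points coincide for small $\ep_0$. Thus $f_j$ vanishes whenever $\lambda_jr_j=0$, which gives the bound on $f_j$.

The same argument shows that $b_j+\Sigma(q_j)$ vanishes at $\lambda_j=0$. So $R_j$ is smooth. It is even in $\vr$ and zero at $\vr=0$, and the remaining estimates follow.
\end{proof}

From now on $r_j>0$ and $\lambda_j=\pi r_j^2/\mu_j$. The artificial strain vanishes exactly when
\begin{equation}\label{E:reduced}
\Sigma(q_j)=-\lambda_j\big(S_j+R_j(q,\lambda,\vr)\big),\qquad j=1,\dots,N .
\end{equation}

\begin{lemma}\label{L:reduced}
Let $|\vr|<\ep_0$ and $|\lambda_j|\le2L$ for all $j$. Each solution $q\in\CQ$ of \eqref{E:reduced} yields a steady patch with $C^\infty$ boundaries, and distinct solutions yield distinct patches. Conversely, there is $\rho_1>0$ such that every steady patch whose coordinates satisfy
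\begin{equation}\label{E:chart}
q\in\CQ,\qquad |X-X_*|+|\vr|+\sum_j|f_j|_{C^{1,1/2}}\le\rho_1
\end{equation}
arises in this way.
\end{lemma}

\begin{proof}
If $b_j=0$, Taylor's formula shows that $\psi_j$ differs from the right side of \eqref{E:scale} by an affine function. The gradient of $\psi_j$ has zero integral over $D_j$, because $\psi_j$ is constant on $\p D_j$. The gradient of \eqref{E:scale} also has zero integral, by the first equation in \eqref{E:system} and the identity $\int_D\nabla\Phi_D=0$. So the affine function is constant, and Lemma \ref{L:steady} applies. The patch determines $q$, so distinct solutions give distinct patches.

Conversely, a steady patch satisfies $\int_{\Omega_j}\nabla\Psi=0$, which is the first equation in \eqref{E:system}. The patch solves the whole system with
\begin{equation}\label{E:aj}
a_j=\lambda_jr_j^{-1}\nabla h_j(x_j),\qquad b_j=0 .
\end{equation}
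Since $D_j$ has centroid $0$, the first equation gives $\nabla h_j(x_j)=O(r_j^2)$. Hence $a_j=O(r_j)$.

Now replace each $b_j$ by its value $b_j^0$ in $U_0$. This produces a point within $C\rho_1$ of $U_0$, where $|\CF|\le C\rho_1$. The map $\CF$ is affine in $b$, and its linear part $b_j\mapsto\frac12\p_\theta\re(\bar b_j\Gamma_j^2)$ is uniformly injective. So $|b_j-b_j^0|\le C\rho_1$. For small $\rho_1$ the uniqueness in Lemma \ref{L:IFT} applies.
\end{proof}

\begin{lemma}\label{L:branches}
For $C_0$ large and $\ep_0$ small the following holds. Let $|\vr|<\ep_0$ and $\gamma_j\le\kappa-C_0|\vr|^2$ for all $j$. Then no solution of \eqref{E:reduced} has $|q_j|=q_*$ for any $j$. For every $J'\subset\{j\mid\gamma_j\ge0.149\}$ there is exactly one solution in $\CQ$ with $|q_j|>q_*$ for $j\in J'$ and $|q_j|<q_*$ for $j\notin J'$.
\end{lemma}

\begin{proof}
By \eqref{E:lambda} we have $|\lambda_j|\le2L$. Let $\sigma_j(q)$ be the right side of \eqref{E:reduced}. On $\CQ$ it satisfies
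\[
|\sigma_j|\le\kappa-|\vr|^2,\qquad |D_q\sigma_j|\le C|\vr|^2,\qquad |\sigma_j|>0.146\ \text{ for } j\in J'.
\]
The first inequality excludes $|q_j|=q_*$. The solutions in question are the fixed points of $q\mapsto\big(\Sigma_\pm^{-1}(\sigma_j(q))\big)_j$, with the sign $+$ exactly for $j\in J'$. By \eqref{E:numbers} this map sends the convex set $\CQ$ into itself. By \eqref{E:inverse} its derivative is at most $C|\vr|^{-1}|\vr|^2$. It is therefore a contraction.
\end{proof}

\noindent{\it Proof of Theorem \ref{T:range}(1).} Take $J'=\emptyset$ in Lemma \ref{L:branches} and apply Lemma \ref{L:reduced}. The estimates are those of Lemma \ref{L:IFT}. \hfill$\square$

\section{Uniqueness and exact multiplicity}\label{S:count}

We now consider steady patches of arbitrary shape. Recall that
\[
T(D)=\sup_{0\ne v\in H_0^1(D)}\frac{(\int v)^2}{\int|\nabla v|^2}=\int_Dp=\int_D|\nabla p|^2,
\]
where $p\in H_0^1(D)$ solves $-\Delta p=1$. We use the quantitative Saint-Venant inequality of Brasco, De Philippis and Velichkov \cite{BDV}: there is an absolute $c>0$ such that every open $D\subset\R^2$ of area $\pi$ satisfies
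\begin{equation}\label{E:BDV}
1-\tau(D)\ge c\inf_{z_0}|D\,\triangle\,B_1(z_0)|^2 .
\end{equation}

\begin{lemma}\label{L:apriori}
Let $\delta<\ep_0$, and consider a steady patch with $\Omega_l\subset B_\delta(x_l^*)$ for all $l$. Fix $j$, and write $D=D_j$, $\tau=\tau(D)$, $e=e(D)$. There are $\hat\gamma\ge0$ and $q\in B_1$ such that $|\hat\gamma-\gamma_j|\le C\delta|\lambda_j|$ and
\begin{equation}\label{E:key}
\tau\le\tau(A_q^{-1}D)\,\tau_q,\qquad \tau_q^2-\tau^2=\frac{4(1+\tau)^2}{\tau^2}\big(m(e)^2-\hat\gamma^2\big).
\end{equation}
In particular $\hat\gamma\le m(e)$. Moreover,
\begin{equation}\label{E:diam}
e^2\le C(\diam\Omega_j)^2/|\mu_j| .
\end{equation}
\end{lemma}

\begin{proof}
Write the right side of \eqref{E:scale} as $\Phi_D+w$. It is constant on $\p D$. Therefore the torsion function of $D$ is $p=\text{const}-\Phi_D-w$, and $p>0$ in $D$. Put
\[
P=2\p_zp,\qquad F=2\p_z\Phi_D=\frac1{2\pi}\int_D\frac{d\zeta}{z-\zeta},\qquad W=2\p_zw,
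\]
where $d\zeta$ is area measure. Then $P+F+W=0$ in $D$. The function $W$ is holomorphic on the disk $r_j^{-1}(B_\delta(x_j^*)-x_j)$, which contains $D$. On that disk, \eqref{E:gamma} and \eqref{E:hj} give
\begin{equation}\label{E:W}
|W'-\lambda_j\bar S_j|\le C\delta|\lambda_j| .
\end{equation}

For holomorphic $\phi$, integration by parts and symmetrization give
\begin{equation}\label{E:ids}
\int_D\phi P=-2\int_Dp\,\phi',\qquad \int_D\phi F=\frac1{4\pi}\iint_{D\times D}\frac{\phi(z)-\phi(\zeta)}{z-\zeta} .
\end{equation}
We also have $\int_DF^2=0$. Indeed, this is an absolutely convergent integral over $D^3$ of a multiple of $(z_1-z_2)^{-1}(z_1-z_3)^{-1}$, and the three cyclic permutations of this kernel sum to zero.

Let $T=T(D)$ and $T_0=\pi/8$, so that $\tau=T/T_0$. Taking $\phi=z$ in \eqref{E:ids} gives $\int_DzW=2(T-T_0)$. Since $\int_Dz=0$,
\[
2(T_0-T)=\Big|\int_Dz\,(W-W(0))\Big|\le C|\lambda_j|(\diam D)^2 .
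\]
As $e^2\le1-\tau$, this proves \eqref{E:diam}.

Next, $P(P+W)=-PF=F^2+FW$. Taking $\phi=W$ in \eqref{E:ids} gives
\[
\int_DP^2=\int_DWF-\int_DWP=\frac1{4\pi}\iint_{D\times D}\frac{W(z)-W(\zeta)}{z-\zeta}+2\int_Dp\,W' .
\]
The right side is an integral of $W'$ over the convex hull of $D$ against a positive measure of mass $2(T_0+T)$. By \eqref{E:W}, the number
\[
\hat\gamma:=\frac{|\int_DP^2|}{2(T_0+T)}
\]
satisfies $|\hat\gamma-\gamma_j|\le C\delta|\lambda_j|$.

The matrix $K=\int_D\nabla p\otimes\nabla p$ is positive definite. It has trace $T$, and $4\det K=T^2-|\int_DP^2|^2$. Choose $q$ with $A_q^2=\sqrt{\det K}\,K^{-1}$. Since $\operatorname{tr}A_q^{-2}=2/\tau_q$, we get $2\sqrt{\det K}=\tau_qT$. Hence
\[
\tau_q^2=1-\frac{4\hat\gamma^2(1+\tau)^2}{\tau^2}.
\]
The definitions of $e$ and $m$ give $\tau^2=1-4m(e)^2(1+\tau)^2/\tau^2$. Subtracting proves the identity in \eqref{E:key}.

Finally, $v=p\circ A_q\in H_0^1(A_q^{-1}D)$ has $\int v=T$ and $\int|\nabla v|^2=\operatorname{tr}(A_q^2K)=\tau_qT$. So $T\le\tau_q\,T(A_q^{-1}D)$, which is the inequality in \eqref{E:key}. It implies $\tau\le\tau_q$, and therefore $\hat\gamma\le m(e)$.
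\end{proof}

\noindent{\it Proof of Theorem \ref{T:range}(2).} Suppose such a patch exists. Then $r_j\le\delta$, and Lemma \ref{L:apriori} and \eqref{E:lambda} give
\[
\gamma_j\le\kappa+C\delta(L\gamma_j+C\delta^2).
\]
For small $\ep_0$ this yields $\gamma_j\le\kappa+C_0\delta$. \hfill$\square$

\vspace{.05in}
In particular, once $\ep_0$ is small, every patch covered by Lemma \ref{L:apriori} has $\gamma_j\le1$ and $|\lambda_j|\le2L$. The next lemma shows that near equality in $\hat\gamma\le m(e)$ forces the patch to be a small perturbation of an ellipse.

\begin{lemma}\label{L:compact}
If $\delta$ is small enough, every steady patch with
\[
\Omega_j\subset B_\delta(x_j^*),\qquad e(\Omega_j)\le\tfrac47,\qquad m(e(\Omega_j))\le\gamma_j+\delta\qquad\text{for all } j
\]
has coordinates satisfying \eqref{E:chart}.
\end{lemma}

\begin{proof}
Take a sequence of such patches, with data in $\CE_L$ and $\delta=\delta_n\to0$. Clearly $|X-X_*|+|\vr|\to0$. Fix $j$ and call the rescaled domains $D^n$. It suffices to show that, along a subsequence, their coordinates exist and satisfy $f\to0$ in $C^{1,1/2}$ and $\limsup|q|\le\frac47$.

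By the hypotheses and Lemma \ref{L:apriori}, $m(e)-\hat\gamma\to0$ and $\tau$ is bounded below. So \eqref{E:key} gives $\tau_q-\tau\to0$ and $\tau(A_q^{-1}D^n)\to1$. Passing to a subsequence, $q\to q_\infty$ with $|q_\infty|\le\frac47$. By \eqref{E:BDV} we may translate the $D^n$ so that
\[
\chi_{D^n}\to\chi_E\ \text{ in } L^1,\qquad E=E_{q_\infty}.
\]
The convergence then holds in every $L^p$ with $p<\infty$. Hence $\nabla\Phi_{D^n}\to\nabla\Phi_E$ in $C^{0,3/4}_{loc}$, and $|\nabla\Phi_{D^n}|\le C$.

Let $\psi_n=\Phi_{D^n}+w_n$ be the translated function \eqref{E:scale}, normalized by $\psi_n(0)=0$. The functions $w_n$ are harmonic on disks exhausting $\R^2$, and $|D^2w_n|\le C|\lambda_j|\le C$ there. Since $\int_{D^n}|\nabla\psi_n|^2=T(D^n)\le\pi/8$, we have $\int_{D^n\cap E}|\nabla w_n|^2\le C$. Thus $\nabla w_n(0)$ is bounded as well. Along a further subsequence $\psi_n\to\psi$ in $C^{1,3/4}_{loc}$, where $\Delta\psi=\chi_E$.

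Any disk centered on $\p E$ meets both $D^n$ and its complement for large $n$, so it meets $\p D^n$. Hence the constants $c_n=\psi_n|_{\p D^n}$ converge, and $\psi$ equals their limit on $\p E$. It follows that
\[
\psi=\frac{\tau_{q_\infty}}4|A_{q_\infty}^{-1}z|^2+\text{const}\quad\text{in } E .
\]
So $z\cdot\nabla\psi\ge c>0$ on a closed collar $Y=\{\,\big||A_{q_\infty}^{-1}z|-1\big|\le\rho\}$ of $\p E$.

For large $n$, the set $\{\psi_n=c_n\}\cap Y$ is therefore a single radial graph in the interior of $Y$. These graphs converge to $\p E$ in $C^1$ and are bounded in $C^{1,3/4}$. The curve $\p D^n$ is connected, lies in $\{\psi_n=c_n\}$, and meets $Y$. It is thus contained in the graph, and being a Jordan curve it equals the graph.

Consequently the centroids and second moments of $D^n$ converge to those of $E$, and the coordinate $q$ of $D^n$ tends to $q_\infty$. Repeating the last paragraph in the coordinates given by the centroid and by this $q$, we find that $f\to0$ in $C^1$ and that $f$ is bounded in $C^{1,3/4}$. Hence $f\to0$ in $C^{1,1/2}$.
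\end{proof}

We now fix $\delta<10^{-3}$ so small that Lemma \ref{L:compact} holds, that $\kappa-\delta-|\hat\gamma-\gamma_j|>0.146$ in Lemma \ref{L:apriori}, and that
\begin{equation}\label{E:gap}
m^{-1}(\kappa-\delta)+\delta<q_* .
\end{equation}
The last condition can be met because $q_*-m^{-1}(\kappa-\delta)\ge c\sqrt\delta$.

\begin{lemma}\label{L:bijection}
There is $\ep_1>0$ such that, if $|\vr|<\ep_1$ and all $\gamma_j\le1$, the set $\CP$ is in bijection with the solutions $q\in\CQ$ of \eqref{E:reduced} that have $|q_j|<q_*$ for $j\notin J$.
\end{lemma}

\begin{proof}
Take a patch in $\CP$ and write $e_j=e(\Omega_j)$. If $j\in J$, then $m(e_j)\le\kappa\le\gamma_j+\delta$. Also $m(e_j)\geq\hat\gamma>0.146$, so $e_j<\frac47$ by \eqref{E:numbers}. If $j\notin J$, then $e_j<q_*$ by \eqref{E:gap}, and $m(e_j)\le\gamma_j+\delta$ because $m'\le\frac12$. By Lemmas \ref{L:compact} and \ref{L:reduced}, the patch comes from a solution of \eqref{E:reduced}.

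For every such solution, Lemma \ref{L:IFT} and \eqref{E:ecc} give
\[
\Omega_j\subset B_{C|\vr|}(x_j^*),\qquad \big|e_j^2-|q_j|^2\big|\le C|\vr|,\qquad |m(|q_j|)-\gamma_j|\le C|\vr|^2 .
\]
Let $j\notin J$ and let $\ep_1$ be small in terms of $\delta$. By \eqref{E:gap}, the condition $e_j\le m^{-1}(\gamma_j)+\delta$ implies $|q_j|<q_*$. Conversely, $|q_j|<q_*$ implies that condition, by the uniform continuity of $m^{-1}$.
\end{proof}

\noindent{\it Proof of Theorem \ref{T:count}.} By Theorem \ref{T:range}(2), $\CP$ is empty if some $\gamma_j>1$. So we may assume all $\gamma_j\le1$.

(1) The count $2^{|J|}$ follows from Lemmas \ref{L:bijection} and \ref{L:branches}, with $J'$ ranging over the subsets of $J$. If $\gamma_j>\kappa+C_1|\vr|^2$ with $C_1$ large, then \eqref{E:reduced} has no solution, because $|\Sigma|\le\kappa$.

(2) For small $\ep_2$, \eqref{E:lambda} gives $|S_1|\ge1/(2L)$. Hence $|\vr|^2\le C\eta$ whenever $\gamma_1\le1$. If $\gamma_1<\kappa-\delta$, then $\CP$ has one element by part (1). It remains to consider the interval of values of $r_1$ on which $\kappa-\delta\le\gamma_1\le1$.

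The equations \eqref{E:reduced} with $j\ge2$ read $q_j=\Sigma_-^{-1}(\sigma_j(q))$, with $|\sigma_j|\le\kappa-\delta/2$. By the contraction principle they determine $q_2,\dots,q_N$ as smooth functions of $(q_1,\lambda_1,r_1)$ with bounded derivatives. Substitute these functions and $\lambda_1=\pi r_1^2/\mu_1$ into $R_1/S_1$, and call the result $R(q_1,r_1)$. By Lemma \ref{L:IFT}, the quantities $R$, $D_{q_1}R$, $D_{q_1}^2R$ and $r_1\p_{r_1}R$ are all $O(\eta)$.

Write $q_1=-te^{i\alpha}\lambda_1S_1/\gamma_1$, where the unit number $\lambda_1S_1/\gamma_1$ does not depend on $r_1$. The remaining equation becomes
\[
m(t)e^{i\alpha}=\gamma_1(1+R).
\]
By \eqref{E:numbers}, any solution has $t\in[\frac25,\frac35]$. The equation $\alpha=\arg(1+R)$ has a unique solution $\alpha(t,r_1)$, again by contraction. We are left with the scalar equation
\[
\gamma_1=\tilde m(t,r_1):=\frac{m(t)}{|1+R|}.
\]
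Here $\tilde m-m=O(\eta)$ in $C^2([\frac25,\frac35])$, and $r_1\p_{r_1}\tilde m=O(\eta)$.

So $\tilde m$ is strictly concave in $t$, and its values at both endpoints are below $\kappa-\delta$. Its maximum $m_*(r_1)$ satisfies $m_*=\kappa+O(\eta)$ and $r_1m_*'=O(\eta)$. The scalar equation has two, one or no solutions according as $\gamma_1-m_*$ is negative, zero or positive. Since $r_1\p_{r_1}\gamma_1=2\gamma_1$, the function $\gamma_1-m_*$ is strictly increasing in $r_1$. It is negative when $\gamma_1=\kappa-\delta$ and positive when $\gamma_1=1$. Its unique zero is $r_c$. \hfill$\square$

\vspace{.05in}
\noindent{\it Proof of Corollary \ref{C:unique}.} The isodiametric inequality gives $2r_j\le\diam\Omega_j$. Hence $\gamma_j\le C\delta'^2$ and $|\vr|\le C\delta'$. By \eqref{E:diam}, $e(\Omega_j)\le C\delta'$. For small $\delta'$ we thus have $J=\emptyset$, and the patch belongs to $\CP$. By Lemmas \ref{L:bijection} and \ref{L:branches}, the only element of $\CP$ is the patch of Theorem \ref{T:range}(1). \hfill$\square$

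\section{Global continuation}\label{S:global}

We use the following consequence of \cite[Theorem 6.1]{CWW18}, which rests on the analytic continuation theory of Dancer, Buffoni and Toland.

\begin{lemma}\label{L:CWW}
Let $\CU$ be an open subset of a Banach space, and let $\CG$ be a real analytic map from $\CU\times(0,\infty)$ to a Banach space. Assume that $\CD_\Gamma\CG$ is Fredholm of index zero at every zero of $\CG$. Let $\mathcal C_0=\{(\Gamma^t,t)\mid0<t<t_0\}$ be a continuous curve of zeros on which $\CD_\Gamma\CG$ is invertible, and assume that $\Gamma^t$ tends to a point of $\p\CU$ as $t\to0$. Then $\mathcal C_0$ is contained in a continuous path of zeros $(\Gamma(s),t(s))$, $0<s<\infty$, that lies outside $\mathcal C_0$ for large $s$. Moreover there is a sequence $s_n\to\infty$ along which no subsequence converges in $\CU\times(0,\infty)$.
\end{lemma}

Large patches need not be star-shaped, so we now use exterior conformal mappings. Let $\mathcal X$ be the space of $N$-tuples of $C^{1,1/2}(S^1)$ functions
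\[
\Gamma_j(z)=c_jz+\sum_{k\ge0}c_{jk}z^{-k},\qquad c_j\in\R,\quad z=e^{i\theta}.
\]
Let $\CU\subset\mathcal X$ be the open set on which $c_j>0$ and the $\Gamma_j$ are positively oriented regular embeddings bounding domains $\Omega_j$ with disjoint closures in $\Omega$. By the argument principle, $\Gamma_j$ is then the normalized conformal mapping from $\{|z|>1\}$ onto the exterior of $\Omega_j$. Let $\Psi$ be the stream function of $\sum_j\mu_j|\Omega_j|^{-1}\chi_{\Omega_j}$, and define
\[
\CG(\Gamma,t)=\Big(\p_\theta(\Psi\circ\Gamma_j),\ |\Omega_j|-\pi t^2r_{0,j}^2\Big)_{j=1}^N\in(C_0^{0,1/2}\times\R)^N .
\]
This map is real analytic by Lemma \ref{L:analytic}. By Lemma \ref{L:steady}, its zeros are the steady patches with smooth boundaries and radii $t\vr_0$.

We use the Kellogg--Warschawski theorem in the following form (see \cite{War} and \cite[Chapter 3]{Po}). The normalized conformal mapping of a smooth Jordan curve is smooth up to the boundary. If Jordan curves converge in $C^1$ to a regular Jordan curve and are bounded in $C^{1,3/4}$, their normalized mappings are bounded in $C^{1,3/4}$. They then converge in $C^{1,1/2}$ to the mapping of the limit, which is a regular embedding.

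For small $t$ the patches of Theorem \ref{T:range}(1) thus form a continuous curve $\mathcal C_0$ of zeros of $\CG$. As $t\to0$, $\Gamma^t$ tends to the constant tuple $X_*\in\p\CU$.

\begin{lemma}\label{L:Fredholm}
The operator $\CD_\Gamma\CG$ is Fredholm of index zero at every zero of $\CG$. It is invertible on $\mathcal C_0$ for small $t$.
\end{lemma}

\begin{proof}
At a zero the $\Gamma_j$ are smooth. The normal variation corresponding to $\dot\Gamma_j$ is
\[
v_j=|\p_z\Gamma_j|^2\,\re\frac{\dot\Gamma_j}{z\,\p_z\Gamma_j}.
\]
The quotient ranges over all $C^{1,1/2}$ functions that are holomorphic in $\{|z|>1\}$ and real at infinity. So $\dot\Gamma\mapsto v$ is an isomorphism onto $C^{1,1/2}(S^1,\R)^N$. By \eqref{E:Had}, in terms of $v$ the derivative is a compact perturbation of
\[
v_j\mapsto\Big(\p_\theta\Big(\frac{(\p_n\Psi)\circ\Gamma_j}{|\p_z\Gamma_j|}\,v_j\Big),\ \int_0^{2\pi}v_j\,d\theta\Big).
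\]
The coefficient is smooth and does not vanish, by Lemma \ref{L:steady}. So this map is an isomorphism, which proves the first claim.

Now let $v$ be in the kernel at a point of $\mathcal C_0$. It preserves the areas to first order. It induces variations $\dot x_j$ and $\dot q_j$ through the centroid and the second moments. The rest of the normal variation defines $\dot f_j\in C^{1,1/2}$, which satisfies $\CD M(f_j)\dot f_j=0$. Let $\dot a_j$ be the resulting variation of \eqref{E:aj}, and let $\dot b_j=0$.

At a steady patch the variation of $\Psi\circ\Gamma_j$ depends only on the normal variation of the boundaries. It is therefore constant along $\p\Omega_j$ in either parametrization. Since $\int_{\Omega_j}\nabla\Psi=\oint_{\p\Omega_j}(\Psi-\text{const})\,n$, the variation of the first equation in \eqref{E:system} vanishes as well. Thus
\[
\CD_U\CF\,\dot U+D_q\CF\,\dot q=0 .
\]
As $\CD_U\CF$ is invertible, $\dot U=D_qU\,\dot q$, where $U$ is the solution in Lemma \ref{L:IFT}. In particular $0=\dot b=D_qb\,\dot q$. On $\mathcal C_0$ we have $q\to0$ and $D_qb\to-\frac12I$ as $t\to0$. So $\dot q=0$, hence $\dot U=0$ and $v=0$.
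\end{proof}

\begin{lemma}\label{L:proper}
Let $(\Gamma^n,t_n)$ be zeros of $\CG$ with $t_n\ge c$ and $|u_n|\ge c$ on $\bigcup_j\p\Omega_j^n$, for some $c>0$. Then along a subsequence either $(\Gamma^n,t_n)$ converges in $\CU\times(0,\infty)$, or alternative (b) of Theorem \ref{T:global} holds.
\end{lemma}

\begin{proof}
The numbers $t_n$ are bounded above, because $\Omega$ has finite area. The vorticities are uniformly bounded. Extend the $\Psi_n$ to $\R^2$ by a fixed linear extension operator. Along a subsequence $t_n$ converges, $\Psi_n\to\Psi$ in $C^{1,3/4}$, and $\p\Omega_j^n$ converges in the Hausdorff distance to a compact connected set $K_j\subset\overline\Omega$. On $K_j$ the function $\Psi$ is constant and $|\nabla\Psi|\ge c$.

In a small rectangle around any point of $K_j$, the level set of $\Psi_n$ containing $\p\Omega_j^n$ is a single graph. The curve $\p\Omega_j^n$ meets this graph in a nonempty subset that is both open and closed in it, so it contains the whole graph. Therefore $K_j$ is a regular Jordan curve, and near each of its points it coincides with a level set of $\Psi$. The curves $\p\Omega_j^n$ converge to $K_j$ in $C^1$ and are bounded in $C^{1,3/4}$. The interiors $\Omega_j$ of the curves $K_j$ are disjoint subsets of $\Omega$.

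Let $K'$ be another $K_l$ or a component of $\p\Omega$. Then $\Psi$ is constant on $K'$, so $K'\cap K_j$ is open and closed in $K'$. Hence $K'$ is either disjoint from $K_j$ or equal to it.

The equality $K_l=K_j$ is impossible, as it would give $\Omega_l=\Omega_j$. If $K_j$ is a component of $\p\Omega$, then $\Omega_j\subset\Omega$ forces $\Omega_j=\Omega$. In that case $\Omega$ is simply connected and $N=1$, which is alternative (b). Otherwise the $\overline{\Omega_j}$ are disjoint and contained in $\Omega$, and the conformal mappings converge in $\CU$.
\end{proof}

\noindent{\it Proof of Theorem \ref{T:global}.} By Lemma \ref{L:Fredholm}, Lemma \ref{L:CWW} applies. It gives the path and a sequence $s_n\to\infty$ with no convergent subsequence.

Suppose $t(s_n)\to0$ along a subsequence. For large $n$ these patches are not on $\mathcal C_0$. By Corollary \ref{C:unique} they cannot lie in a certain fixed neighborhood of $X_*$. Passing to a further subsequence gives (c).

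Otherwise $\inf_nt(s_n)>0$. If (a) holds along no subsequence, then Lemma \ref{L:proper} applies. Since convergence is excluded, (b) holds along a subsequence. \hfill$\square$

\end{document}
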